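\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

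\title{Symmetric invariants and binary forms in type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a minimal nilpotent element of the Lie algebra $\fg$ of type $E_8$. Yakimova disproved conjectures of Premet and Joseph by showing that $S(\fg_e)^{\fg_e}$ is not a polynomial algebra. We determine this algebra: it is the algebra of joint covariants of a binary cubic and a binary quartic. In particular it is finitely generated, and it needs exactly $63$ generators. The same method, with a quintic in place of the quartic, computes the invariants in the $C_2$-algebra of the affine vertex algebra $L_k(E_8)$ at every positive integer level. The proof reads off multiplicities of Weyl group invariants from deformations of simple singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra and $\fg_e$ the centralizer of a nilpotent element $e$. Premet conjectured that $S(\fg_e)^{\fg_e}$ is a polynomial algebra, as it is for $e=0$ by Chevalley's theorem. In \cite{PPY}, Panyushev, Premet and Yakimova proved this for every $e$ in types $A$ and $C$, and for minimal $e$ in every type except $E_8$. In \cite{Yakimova}, Yakimova showed that it fails for minimal $e$ in type $E_8$. Her example also refutes Joseph's conjecture that the semi-centre of a parabolic subalgebra is polynomial (cf.\ \cite{FMJ}). Further cases of Premet's conjecture, on both sides, are treated in \cite{CM}.

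This leaves the problem of saying what the algebra in Yakimova's example is. Since $\fg_e$ is not reductive, even finite generation is not automatic, and as far as we know it has remained open. We solve both problems. Let $V_n$ denote the space of binary forms of degree $n$.

\begin{theorem}\label{thm:main}
Let $\fg$ be of type $E_8$ and let $e$ be a minimal nilpotent element.
\begin{enumerate}[label=(\roman*), nosep]
\item The algebra $S(\fg_e)^{\fg_e}$ is isomorphic to the algebra
\[\C[V_1\oplus V_3\oplus V_4]^{\SL_2}\]
of joint covariants of a binary cubic and a binary quartic. A covariant of order $\omega$, of degree $m$ in the cubic and degree $n$ in the quartic, corresponds to an invariant of degree $\frac12(17m+28n-5\omega)$.
\item The algebra $S(\fg_e)^{\fg_e}$ is finitely generated, and its minimal number of generators is $63$. It is factorial and Gorenstein, with rational singularities.
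\end{enumerate}
\end{theorem}

The number $63$ comes from the theorem of Brouwer and Popoviciu \cite{BP} on these covariants. Theorem \ref{thm:main} also describes the semi-centre of the Heisenberg parabolic subalgebra and the centre of $U(\fg_e)$ (Corollary \ref{cor:centres}). Together with \cite{PPY}, it completes the case of minimal nilpotent elements in all types. We do not address finite generation for other nilpotent orbits.

The proof starts, as in \cite{PPY,Yakimova}, by inverting $e$. This expresses $S(\fg_e)^{\fg_e}$ through the multiplicities of $W(E_7)$-invariants at a minuscule weight (Section \ref{sec:centralizer}). The main step is to compute these multiplicities (Proposition \ref{prop:mult}). We regard an invariant as a function of the surface
\[y^2=x^3+A(u)x+B(u),\qquad \deg A=3,\quad \deg B\le 4,\]
which deforms the simple singularity $E_7$. Translation of $u$ can remove the second coefficient of either $A$ or $B$. The first normalization gives the basic invariants, and the second displays the multiplicity. Seminvariants of the pair $(A,B)$ are the functions that are polynomial in both normalizations. The idea of comparing two such normalizations is due to Sakai \cite{Sakai}. He used it to identify the ring of weak Jacobi forms of type $E_8$, the case excluded from Wirthm\"uller's theorem \cite{Wirthmuller}, with the joint covariants of a quartic and a sextic.

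The same argument works one step higher, for the multiplicities of $W(E_8)$-invariants at a root. In Section \ref{sec:C2} we use this to compute the invariant part of the $C_2$-algebra of $L_k(E_8)$ for all $k$ (Theorem \ref{thm:C2}). Gaberdiel and Gannon \cite{GG} observed that this algebra is larger than Zhu's algebra for $k=1$. We also obtain the growth of its top degree, and the Waldschmidt constant $22/17$ of the adjoint variety of $E_8$ (Corollary \ref{cor:top}).

\section{Binary forms and Weyl group invariants}\label{sec:binary}

\subsection{Seminvariants}\label{subsec:semi}

We write elements of $V_3$ and $V_5$ as polynomials
\[A(u)=a_1u^3+a_2u^2+a_3u+a_4,\qquad B(u)=b_1u^5+b_2u^4+\dots+b_5u+b_6,\]
and regard $V_4$ as the subspace $b_1=0$ of $V_5$. The additive group $U$ acts by translating $u$. Its generator is the derivation $D$ given by
\[Da_i=(5-i)a_{i-1},\qquad Db_i=(7-i)b_{i-1},\qquad a_0=b_0=0.\]
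For $s=4,5$, let
\[\cC_s=\C[V_3\oplus V_s]^U\]
be the algebra of \emph{seminvariants}. Taking the leading coefficient of a covariant gives the classical isomorphism $\C[V_1\oplus V_3\oplus V_s]^{\SL_2}\simeq\cC_s$. In particular, $\cC_s$ is finitely generated.

The \emph{index} of a monomial in the $a_i$ and $b_i$ is the sum of the subscripts of its factors. The algebra $\cC_s$ is graded by the degree $m$ in the $a_i$, the degree $n$ in the $b_i$, and the index $k$. A seminvariant of type $(m,n,k)$ is the leading coefficient of a covariant of order $\omega\geq0$, where
\begin{equation}\label{eq:order}
\omega=5m+8n-2k\quad(s=4),\qquad\qquad \omega=5m+7n-2k\quad(s=5).
\end{equation}

\subsection{Three simple singularities}

For $r=6,7,8$, let $P_r\subset V_3\oplus V_5$ be the affine subspace in the following table, and let $\wt_r$ be the grading given there.
\[
\begin{array}{c|l|cccc}
r & \text{equations of }P_r & \wt_r u&\wt_r x&\wt_r a_i&\wt_r b_i\\ \hline
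8 & b_1=1,\ b_2=0 & 6&10&6i-4&6i-6\\
7 & b_1=0,\ a_1=1,\ a_2=0 & 4&6&4i-4&4i-6\\
6 & b_1=a_1=0,\ b_2=1,\ b_3=0 & 3&4&3i-4&3i-6
\end{array}
\]
The remaining $r$ coefficients $p=(p_1,\dots,p_r)$ are coordinates on $P_r$. Their weights are the degrees of the Weyl group $W_r$ of type $E_r$. Put
\[\Phi_r(u,x,p)=x^3+A(u)x+B(u).\]
This polynomial is homogeneous for $\wt_r$. At $p=0$ it equals $x^3+u^5$, $x^3+xu^3$ or $x^3+u^4$, and the monomials $\partial\Phi_r/\partial p_i$ form a basis of the corresponding Milnor algebra. Thus $y^2=\Phi_r$ is the semiuniversal deformation of the simple singularity $E_r$. By the graded Nakayama lemma,
\begin{equation}\label{eq:versal}
\C[u,x,p]=(\partial_u\Phi_r,\partial_x\Phi_r)+\sum_i\C[p]\,\frac{\partial\Phi_r}{\partial p_i}.
\end{equation}

Let $\Delta_r\subset P_r$ be the set of $p$ for which the plane curve $\Phi_r=0$, or equivalently the surface $y^2=\Phi_r$, is singular. Let $\ft_r$ be the reflection representation of $W_r$. We use the theorem of Brieskorn and Slodowy in the following form.

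\begin{theorem}[{\cite{Brieskorn}, \cite[\S8.7]{Slodowy}}]\label{thm:BS}
There is an isomorphism of graded algebras $\C[P_r]\simeq\C[\ft_r]^{W_r}$ such that, for the resulting quotient map $\pi_r:\ft_r\to P_r$, the set $\pi_r^{-1}(\Delta_r)$ is the union of the root hyperplanes.
\end{theorem}

We fix these isomorphisms. For $r=7,8$, let $\varpi_r\in\ft_r$ be a vector with stabilizer $W_{r-1}$. It is unique up to $W_r$ and nonzero scalars. We may take $\varpi_8$ to be a root and $\varpi_7$ to be the minuscule weight. For a homogeneous $F\in\C[\ft_r]^{W_r}$, define
\[\nu(F)=\text{the multiplicity of $F$ at the point }\varpi_r,\qquad \nu(0)=\infty.\]

\subsection{A second normalization}\label{subsec:second}

Fix $r\in\{7,8\}$ and put $E=V_3\oplus V_{r-3}$. The following notation lets us treat both cases at once.
\[
\begin{array}{c|ccccc}
r&c&c'&c''&\delta&\mu\\ \hline
8&b_1&a_1&a_2&2&u^5\\
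7&a_1&b_2&b_3&1&xu^3
\end{array}
\]
The functions $c$ and $c'$ on $E$ are $U$-invariant, and
\[\wt_r c=0,\qquad \wt_r c'=2,\qquad \wt_{r-1}c=-\delta,\qquad \wt_{r-1}c'=0.\]
All $\wt_{r-1}$-weights of coordinates on $E$ lie in $\delta\Z$.

Every $U$-orbit in $\{c=1\}$ meets $P_r$ in exactly one point. We therefore identify
\begin{equation}\label{eq:ident}
\C[\ft_r]^{W_r}=\C[P_r]=\C[\{c=1\}]^U.
\end{equation}
Likewise, every $U$-orbit in $\{c'=1\}$ meets
\[T=\{c'=1,\ c''=0\}\subset E\]
in exactly one point. The coordinates on $T$ are $c$ and the coordinates $p$ of $P_{r-1}$. From now on $p$ always denotes the latter, and we write $\Phi=\Phi_{r-1}$. At the point $(c,p)\in T$ we have
\[x^3+A(u)x+B(u)=\Phi(u,x,p)+c\mu.\]

Comparing the two slices identifies the hypersurface $H=\{c'=1\}\subset P_r$ with the subspace $\{c=1\}$ of $T$. So $p$ is a system of coordinates on $H$, and over $H$ the family $\Phi_r=0$ becomes $\Phi+\mu=0$ after a translation of $u$. For $F$ in \eqref{eq:ident}, let $F^\flat\in\C[p]$ be its restriction to $H$.

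Put $\cO=\C[[p]]$. For a power series in $u,x,p$, let $\ord$ denote the least $\wt_{r-1}$-weight of a monomial occurring in it. All these variables have positive weight.

\begin{lemma}\label{lem:normalform}
There is a continuous automorphism $\psi$ of $\C[[u,x,p]]$ which preserves $\cO$ and $\ord$ and satisfies $\psi(\Phi+\mu)=\Phi$.
\end{lemma}

\begin{proof}
This is the usual reduction of a semi-quasihomogeneous function. Let $N$ be the weight of $\Phi$, so that $\mu$ has weight $N+\delta$. Suppose we have reached a series
\[\Phi+R+(\text{terms of weight}>N+j),\]
with $R$ homogeneous of weight $N+j$ and $j>0$. By \eqref{eq:versal},
\[R=\alpha\,\partial_u\Phi+\beta\,\partial_x\Phi+\sum_i\gamma_i(p)\,\partial_{p_i}\Phi,\]
where $\alpha,\beta,\gamma_i$ are homogeneous, with weights exceeding those of $u,x,p_i$ by $j$. The substitution
\[u\mapsto u-\alpha,\qquad x\mapsto x-\beta,\qquad p_i\mapsto p_i-\gamma_i\]
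preserves $\cO$ and $\ord$. It removes $R$ and otherwise changes only terms of weight greater than $N+j$. The successive substitutions converge to the required automorphism.
\end{proof}

\begin{lemma}\label{lem:disc}
The automorphism $\psi|_{\cO}$ identifies the closed subsets of $\Spec\cO$ defined by $H\cap\Delta_r$ and by $\Delta_{r-1}$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\mathbb A^2\times H$ be the scheme defined by $\Phi+\mu$ and its partial derivatives in $u$ and $x$. Its image in $H$ is $H\cap\Delta_r$. It is finite over $H$, by \eqref{eq:versal} for $\Phi_r$.

We claim that the fibre of $\Sigma$ over $p=0$ is supported at $u=x=0$. At a singular point of the curve $x^3+Ax+B=0$, the polynomial $4A^3+27B^2$ has a multiple root. For $p=0$ this polynomial is $u^9(4+27u)$ if $r=8$, and $u^8(4u+27)$ if $r=7$. Hence $u=0$, and then $x=0$.

It follows that the base change of $\Sigma$ to $\cO$ is the spectrum of
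\[\C[[u,x,p]]\big/\big(\Phi+\mu,\ \partial_u(\Phi+\mu),\ \partial_x(\Phi+\mu)\big).\]
Its support as an $\cO$-module is the first subset in the statement. The second subset is described in the same way with $\Phi$ in place of $\Phi+\mu$. Since $\psi$ preserves $\cO$, the chain rule shows that it carries one ideal onto the other.
\end{proof}

\subsection{Multiplicities of invariants}

We now compute $\nu$. The point is that the local cover $\ft_r\to P_r$ can be recovered from its branch divisor.

\begin{proposition}\label{prop:mult}
For every homogeneous $F\in\C[\ft_r]^{W_r}$, we have $\nu(F)=\ord F^\flat$.
\end{proposition}

\begin{proof}
The function $c'$ is a nonzero quadratic invariant on $\ft_r$. Hence $\widetilde H=\pi_r^{-1}(H)$ is a smooth affine quadric, and $H=\widetilde H/W_r$. Choose $\xi\in\widetilde H$ above $p=0$. Let $\cO_1$ be the completed local ring of $\widetilde H$ at $\xi$, and let $\cO_2$ be the completed local ring of $\ft_{r-1}$ at $0$. We regard them as $\cO$-algebras through $\pi_r^*$ and $\pi_{r-1}^*\circ\psi$, respectively.

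Both rings are regular and finite over $\cO$. Their fraction fields $K_1,K_2$ are Galois over that of $\cO$, with groups the stabilizer $W_\xi\subset W_r$ and $W_{r-1}$. A root hyperplane through $\xi$ contains the line $\C\xi$, so it meets $\widetilde H$ transversally at $\xi$. In both covers, the inertia group along a root hyperplane is generated by the corresponding reflection, and there is no other ramification in codimension one. By Theorem \ref{thm:BS} and Lemma \ref{lem:disc}, the fields $K_1$ and $K_2$ therefore have the same ramification index, $1$ or $2$, at every height one prime of $\cO$.

By Abhyankar's lemma, the normalization of $\cO_1$ in a compositum $K_1K_2$ is unramified in codimension one. By purity of the branch locus it is \'etale over $\cO_1$; see \cite[Exp.~X, \S3]{SGA1} for both results. As $\cO_1$ is complete with residue field $\C$, we get $K_1K_2=K_1$. By symmetry $K_1=K_2$, and hence
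\[\cO_1\simeq\cO_2\qquad\text{as $\cO$-algebras}.\]

In particular $|W_\xi|=|W_{r-1}|$. Up to conjugacy, $W_{r-1}$ is the only parabolic subgroup of $W_r$ of this order. So $\xi$ is conjugate to a nonzero multiple of $\varpi_r$.

The scaling map $\C^\times\times\widetilde H\to\ft_r$ is \'etale, and $F$ is homogeneous. Hence $\nu(F)$ is the order of $F^\flat$ with respect to the maximal ideal of $\cO_1$. We may compute this order in $\cO_2$. The functions $\pi_{r-1}^*p_i$ are algebraically independent and homogeneous of degrees $\wt_{r-1}p_i$. The order is therefore $\ord\psi(F^\flat)=\ord F^\flat$.
\end{proof}

For $d\in\Z$ and $j\in\delta\Z$, let $\cC_{r-3}^{d,j}\subset\cC_{r-3}$ be the subspace on which $\wt_r=d$ and $\wt_{r-1}=j$. The derivation $D$ is homogeneous for both gradings, so $\cC_{r-3}$ is the direct sum of these subspaces.

\begin{theorem}\label{thm:rees}
Let $r\in\{7,8\}$. Restriction to $\{c=1\}$ gives isomorphisms
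\[\cC_{r-3}^{d,j}\xrightarrow{\ \sim\ }\big\{F\in\C[\ft_r]^{W_r}_d\ \big|\ \nu(F)\geq j\big\},\qquad d\in\Z,\quad j\in\delta\Z,\]
which are compatible with multiplication.
\end{theorem}

\begin{proof}
Let $F\in\C[\ft_r]^{W_r}_d$ be nonzero. By \eqref{eq:ident}, it is a $U$-invariant polynomial on $\{c=1\}$ with $\wt_r=d$. It has a unique extension $\widetilde F\in\C[E][c^{-1}]$ with $\wt_{r-1}=j$, obtained by multiplying each monomial of $\wt_{r-1}$-weight $i$ by $c^{(i-j)/\delta}$. This extension has $\wt_r=d$. Since $Dc=0$, the function $D\widetilde F$ vanishes on $\{c=1\}$. It is also $\wt_{r-1}$-homogeneous, so it is zero.

It remains to decide when $\widetilde F$ is a polynomial. Write $\widetilde F=c^lQ$, where $Q$ is a polynomial not divisible by $c$. Then $Q$ is $U$-invariant and $\wt_r$-homogeneous. The translates of $T\cap\{c=0\}$ under $U$ and the $\wt_r$-action of $\C^\times$ fill $\{c=0,\ c'\neq0\}$. So $Q$ does not vanish identically on $T\cap\{c=0\}$, and $l$ can be read off on $T$.

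Decompose $F^\flat=\sum_iF^\flat_i$ according to $\wt_{r-1}$. Homogeneity gives
\[\widetilde F|_T=\sum_i c^{(i-j)/\delta}F_i^\flat(p).\]
Thus $l=(\ord F^\flat-j)/\delta$. By Proposition \ref{prop:mult}, $l\geq0$ if and only if $\nu(F)\geq j$.
\end{proof}

\section{The case of the minimal centralizer}\label{sec:centralizer}

\subsection{Inverting the central element}\label{subsec:invert}

For the rest of the paper, $\fg$ is of type $E_8$, $G$ is its adjoint group, and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple with $e$ in the minimal nilpotent orbit $\Orb$. Let $\fg(i)$ be the $i$-eigenspace of $\ad h$. Then
\[\fg_e=\fl\oplus\fg(1)\oplus\C e,\]
where the centralizer $\fl$ of the triple is of type $E_7$ and $\fg(1)$ is its $56$-dimensional representation. The formula $[w,w']=\langle w,w'\rangle e$ defines an invariant symplectic form on $\fg(1)$. Let $L\subset G$ be the connected subgroup with Lie algebra $\fl$.

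We write points of $\fg_e^*$ as triples $(y,v,z)$. Here $y\in\fl^*\simeq\fl$, the vector $v\in\fg(1)$ stands for the functional $\langle v,\cdot\rangle$, and $z$ is the value on $e$. Thus $z$ is the element $e$ of $S(\fg_e)=\C[\fg_e^*]$. Define $q:\fg(1)\to\fl^*$ by
\[q(v)(X)=\tfrac12\langle v,[X,v]\rangle.\]
We identify $\C[\fl]^L$ with $\C[\ft_7]^{W_7}$ by Chevalley's theorem. For $F\in\C[\fl]^L$, put
\[\widehat F(y,v,z)=F\big(zy+q(v)\big).\]
The next lemma is the reduction used in \cite{PPY,Yakimova}.

\begin{lemma}\label{lem:localize}
We have
\[S(\fg_e)^{\fg_e}[z^{-1}]=\bigoplus_{d\geq0,\ j\in\Z}\big\{z^{-j}\widehat F\ \big|\ F\in\C[\fl]^L_d\big\}.\]
The summand indexed by $(d,j)$ has degree $2d-j$ and $\ad h$-weight $2d-2j$.
\end{lemma}

\begin{proof}
For $w\in\fg(1)$, composition with $\Ad(\exp w)$ fixes $z$, replaces $v$ by $v+zw$, and replaces $y(X)$ by
\[y(X)+\langle v,[w,X]\rangle+\tfrac z2\langle w,[w,X]\rangle.\]
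So when $z\neq0$, the orbit of $(y,v,z)$ under the Heisenberg group meets $\{v=0\}$ in the single point $(y+q(v)/z,0,z)$. Restriction to $\{v=0\}$ therefore identifies the localized algebra with $\C[\fl]^L[z^{\pm1}]$. For $F$ of degree $d$, the invariant $\widehat F$ restricts to $z^dF(y)$. Finally, the coordinates of $zy+q(v)$ have degree $2$ and $\ad h$-weight $2$, while $z$ has degree $1$ and weight $2$.
\end{proof}

\begin{lemma}\label{lem:order}
For homogeneous $F\in\C[\fl]^L$, the order of $\widehat F$ along $z=0$ is $\nu(F)$.
\end{lemma}

\begin{proof}
Taylor's formula shows that this order is the multiplicity of $F$ at $q(v)$ for general $v$.

Let $v_0=v_++v_-$, where $v_\pm\in\fg(1)$ are nonzero vectors of weights $\pm\varpi_7$. Applying root vectors of $\fl$ to $v_0$ gives all the other $54$ weight vectors, and applying $\ft_7$ gives $v_+-v_-$. Hence the orbit of $v_0$ under $L\times\C^\times$ is dense. Since $2\varpi_7$ is not a root and $\langle v_+,v_-\rangle\neq0$, the element $q(v_0)$ is a nonzero multiple of $\varpi_7$. The order of $\widehat F$ is thus the multiplicity of $F$ at $\varpi_7$, computed in $\fl$.

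Let $\fm\subset\fl$ be the centralizer of $\varpi_7$. The action map $L\times\fm\to\fl$ is smooth at $(1,\varpi_7)$, so this multiplicity is unchanged by restriction to $\fm$. The lowest nonzero Taylor term of $F|_\fm$ at $\varpi_7$ is an invariant polynomial on the reductive Lie algebra $\fm$. By Chevalley's theorem its restriction to $\ft_7$ is nonzero. The multiplicity is therefore $\nu(F)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subalgebra $S(\fg_e)^{\fg_e}$ is graded by degree and by $\ad h$-weight, and these gradings separate the summands in Lemma \ref{lem:localize}. By Lemma \ref{lem:order},
\[S(\fg_e)^{\fg_e}=\bigoplus_{d,j}\big\{z^{-j}\widehat F\ \big|\ F\in\C[\ft_7]^{W_7}_d,\ \nu(F)\geq j\big\}.\]
By Theorem \ref{thm:rees} for $r=7$, this algebra is isomorphic to $\bigoplus_{d,j}\cC_4^{d,j}=\cC_4$.

A seminvariant of type $(m,n,k)$ has
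\[d=4k-4m-6n,\qquad j=3k-4m-6n.\]
The corresponding element of $S(\fg_e)$ has degree $2d-j=5k-4m-6n$. By \eqref{eq:order}, this equals $\frac12(17m+28n-5\omega)$, which proves (i).

The minimal number of generators of $\C[V_1\oplus V_3\oplus V_4]^{\SL_2}$ is $63$ by \cite{BP}. The invariants of a connected semisimple group acting on a vector space form a factorial ring, which has rational singularities by \cite{Boutot}. It is therefore Cohen--Macaulay, and being factorial it is Gorenstein. This proves (ii).
\end{proof}

\begin{example}
The isomorphism assigns degree $5i-4$ to $a_i$ and degree $5i-6$ to $b_i$. The cubic $A$, with leading coefficient $a_1$, corresponds to $e$. The quartic $B$, with leading coefficient $b_2$, corresponds to $\widehat F$ for a quadratic invariant $F$ of $E_7$, and has degree $4$. The transvectants
\[(A,B)_1,\qquad (A,A)_2,\qquad (A,B)_2,\qquad (B,B)_2,\qquad (A,B)_3\]
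give invariants of degrees $10$, $12$, $15$, $18$ and $20$.
\end{example}

Let $\fp=\C h\oplus\fg_e$ be the Heisenberg parabolic subalgebra. Its semi-centre $Sy(\fp)$ is the span of the semi-invariants of $\fp$ in $S(\fp)$.

\begin{corollary}\label{cor:centres}
The semi-centre $Sy(\fp)$ and the centre of $U(\fg_e)$ are both isomorphic to $\cC_4$. In particular, both are finitely generated and need $63$ generators.
\end{corollary}

\begin{proof}
We have $[\fp,\fp]=\fg_e$, and $\ad h$ is semisimple, so $Sy(\fp)=S(\fp)^{\fg_e}$. The derivation $\ad e$ of $S(\fp)=S(\fg_e)[h]$ is $-2e\,\partial/\partial h$. Hence $S(\fp)^{\fg_e}=S(\fg_e)^{\fg_e}$. For the centre of $U(\fg_e)$, apply the Duflo isomorphism \cite{Duflo}.
\end{proof}

\section{The case of the $C_2$-algebra}\label{sec:C2}

\subsection{Degree along the minimal orbit}

For a nonzero $\phi\in\C[\fg]$, let $\ell(\phi)$ be the largest degree in $s$ of $\phi(X+se')$, over all $X\in\fg$ and $e'\in\Orb$. If $\phi$ is homogeneous of degree $d$, then $\phi(X+se')=s^d\phi(e'+X/s)$. So $d-\ell(\phi)$ is the multiplicity of $\phi$ along $\Orb$.

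Let $k$ be a positive integer. The $C_2$-algebra $R_k$ of the simple affine vertex algebra $L_k(\fg)$ is the quotient of $S(\fg)$ by the ideal generated by the $\fg$-module $\ad U(\fg)\cdot e^{k+1}$; see \cite{GG,FFL}. This module is spanned by the powers $(e')^{k+1}$ with $e'\in\Orb$. Letting $S(\fg)$ act by differentiation, we identify the graded dual of $R_k$ with
\begin{equation}\label{eq:dual}
R_k^*=\{\phi\in\C[\fg]\mid \ell(\phi)\le k\}\cup\{0\}.
\end{equation}

\begin{lemma}\label{lem:level}
If $F\in\C[\fg]^G=\C[\ft_8]^{W_8}$ is nonzero and homogeneous of degree $d$, then $2\ell(F)=d-\nu(F)$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(F)$, and let $F_\ell(X)\neq0$ be the coefficient of $s^\ell$ in $F(X+se)$. It is $\fg_e$-invariant. For $Y\in\fg$, invariance of $F$ gives
\[dF_{X+se}\big([Y,X]+s[Y,e]\big)=0.\]
The coefficient of $s^{\ell+1}$ in this identity shows that $F_\ell$ is constant along $[\fg,e]$. So $F_\ell$ is an invariant function on $\fg/[\fg,e]=\fg_e^*$, as in \cite{PPY}.

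By the proof of Lemma \ref{lem:localize}, $F_\ell$ is nonzero on $\C f\oplus\fl$. By Chevalley's theorem it is nonzero on $\C f\oplus\ft_7$. Take $\ft_8=\C h\oplus\ft_7$. For $y\in\ft_7$ and $ts\neq0$, the element $tf+se$ is conjugate to $\sqrt{ts}\,h$ under the copy of $\SL_2$ centralizing $\fl$. Therefore
\[F(tf+y+se)=F(\sqrt{ts}\,h+y).\]
It follows that $F(\tau h+y)$ has degree $2\ell$ in $\tau$ for general $y$. By homogeneity, this degree is $d$ minus the multiplicity of $F|_{\ft_8}$ at the coroot $h$.
\end{proof}

\begin{theorem}\label{thm:C2}
The space of $G$-invariants of degree $d$ in $R_k$ is dual to the space of joint seminvariants of a binary cubic and a binary quintic of index $k$ and with $\wt_8=d$. Equivalently, it is dual to the span of the joint covariants of bidegree $(m,n)$ and order $\omega$ with
\[5m+7n-\omega=2k,\qquad 6k-4m-6n=d.\]
\end{theorem}

\begin{proof}
Both spaces vanish for odd $d$, so let $d$ be even. By \eqref{eq:dual} and Lemma \ref{lem:level}, the invariants of degree $d$ in $R_k^*$ are the $F$ with $\nu(F)\geq d-2k$. By Theorem \ref{thm:rees} for $r=8$, they form the space $\cC_5^{d,d-2k}$. On $\C[V_3\oplus V_5]$, the grading $\wt_8-\wt_7$ is twice the index. This proves the first statement, and the second follows from \eqref{eq:order}.
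\end{proof}

\begin{example}
Decomposing $S^mV_3\otimes S^nV_5$ under $\SL_2$ gives the first row below. The second row counts the dominant weights of level at most $k$. By \cite{FZ}, this is the dimension of the invariants in Zhu's algebra of $L_k(\fg)$.
\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
C_2\text{-algebra}&2&3&5&10&16&27&41\\
\text{Zhu's algebra}&1&3&5&10&15&27&39
\end{array}
\]
\end{example}

\subsection{The top degree}

Let $I\subset\C[\fg]$ be the ideal of $\overline{\Orb}$. Its \emph{Waldschmidt constant} is the infimum of $d/j$ over all nonzero homogeneous polynomials of degree $d$ that vanish to order at least $j\geq1$ along $\Orb$.

\begin{corollary}\label{cor:top}
The algebra $R_k$ vanishes in degrees greater than $22k/5$, and it is nonzero in degree $22k/5$ when $10$ divides $k$. The Waldschmidt constant of $I$ is $22/17$.
\end{corollary}

\begin{proof}
A seminvariant of type $(m,n,k)$ in $\cC_5$ satisfies $5m+7n\geq2k$ by \eqref{eq:order}. Hence
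\[\wt_8=6k-4m-6n\le 6k-\tfrac45(5m+7n)\le\tfrac{22}5k.\]
So $\deg F\le\frac{22}5\ell(F)$ for every homogeneous invariant $F$. The discriminant of the cubic has type $(4,0,10)$. It gives an invariant of degree $44$ with $\ell=10$, and its powers attain the bound.

Now let $\phi$ be any nonzero homogeneous polynomial, of degree $d$. Choose a compact real form $\fk$ of $\fg$, with conjugation $X\mapsto\overline X$. Let $\phi_1,\dots,\phi_t$ be a basis of the $G$-span of $\phi$ that is orthonormal for a $\fk$-invariant Hermitian form, and put
\[F(X)=\sum_i\phi_i(X)\,\overline{\phi_i(\overline X)}.\]
This polynomial is $\fk$-invariant, hence $G$-invariant. It is nonzero because it equals $\sum_i|\phi_i|^2$ on $\fk$. Conjugation preserves $\Orb$, so $\ell(F)\le2\ell(\phi)$. Since $\deg F=2d$, we obtain $d\le\frac{22}5\ell(\phi)$. With \eqref{eq:dual}, this proves the statements about $R_k$.

If $\phi$ vanishes to order at least $j$ along $\Orb$, then $\ell(\phi)\le d-j$, and the inequality becomes $22j\le17d$. Equality holds for the invariant of degree $44$, which vanishes to order $34$.
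\end{proof}

\end{document}
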